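\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\lE}{\mathbb{E}^{\log}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\CK}{\mathcal{K}_{\mathrm{rat}}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\nnorm}[1]{\lvert\!|\!| #1|\!|\!\rvert}

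\begin{document}

\title[Furstenberg systems of multiplicative functions]{A short proof of the structure theorem for Furstenberg systems of multiplicative functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frantzikinakis and Host proved that every joint Furstenberg system of multiplicative functions with values in the unit disc has an extension with no irrational spectrum whose ergodic components are products of infinite-step nilsystems and Bernoulli systems. We give a short proof, and show that one can take as extension the product of the Host--Kra factor of the system with a Bernoulli shift. The absence of irrational spectrum comes directly from an elementary entropy inequality. The rest uses the Host--Kra theory and the classical upper bound sieve. We do not need the Gowers uniformity of the primes, the Tao--Ter\"av\"ainen theorem on correlations of multiplicative functions, arithmetic progressions on nilmanifolds, or results on strongly stationary systems. We also derive the applications to the logarithmic Sarnak conjecture.
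\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Main results}
Let $\UU$ be the closed complex unit disc, and let $f\colon\N\to\UU$ be \emph{multiplicative}, so that $f(mn)=f(m)f(n)$ for coprime $m$ and $n$. The logarithmic statistics of consecutive values of $f$, or of several such functions, are recorded by measure preserving systems called \emph{Furstenberg systems} (see Section~\ref{SS:Furst}). The conjectures of Chowla, Elliott, and Sarnak predict that these systems are of a very special kind. Frantzikinakis and Host obtained an unconditional description, first for the M\"obius and Liouville functions \cite{FH18} and then in general \cite[Theorem~1.5]{FH21}. The purpose of this article is to give a simpler proof of the general result.

\begin{theorem}\label{T:structure}
Let $f_1,\ldots,f_\ell\colon\N\to\UU$ be multiplicative, and let $(X,\mu,T)$ be any of their joint Furstenberg systems. Then $(X,\mu,T)$ has an extension such that
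\begin{enumerate}
\item all its eigenvalues are roots of unity;
\item almost every ergodic component is isomorphic to the direct product of an infinite-step nilsystem and a Bernoulli system.
\end{enumerate}
One such extension is $Z\times B$, where $Z$ is the Host--Kra factor of $(X,\mu,T)$ defined in Section~\ref{SS:HK}, and $B$ is the shift on $[0,1]^\Z$ with the product Lebesgue measure.
\end{theorem}

We also derive the two non-correlation results of \cite{FH21} (Theorems~1.1 and~1.3 there). The first concerns strongly aperiodic functions, whose definition is recalled in Section~\ref{SS:aperiodic}. In both, $R$ is a homeomorphism of a compact metric space $Y$.

\begin{theorem}\label{T:Sarnak1}
Suppose that $(Y,R)$ has zero topological entropy and that its set of ergodic invariant measures is at most countable. If $f\colon\N\to\UU$ is multiplicative and strongly aperiodic, and $g\in C(Y)$, then uniformly in $y\in Y$,
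$$
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{g(R^ny)\,f(n)}n=0.
$$
\end{theorem}

\begin{theorem}\label{T:Sarnak2}
Suppose that $\frac1{\log N}\sum_{n\le N}\frac1n\delta_{R^ny}$ converges weak-star to a zero entropy measure $\nu$ that has at most countably many ergodic components, each totally ergodic. Let $g\in C(Y)$ be orthogonal to the $R$-invariant functions in $L^2(\nu)$. Then for all multiplicative $f_1,\ldots,f_\ell\colon\N\to\UU$ and all $h_1,\ldots,h_\ell\in\Z$,
$$
\lim_{N\to\infty}\frac1{\log N}\sum_{n=1}^N\frac{g(R^ny)\prod_{j=1}^\ell f_j(n+h_j)}n=0.
$$
\end{theorem}

\subsection{Proof strategy}
The proof in \cite{FH21} exhibits $X$ as a factor of a system of arithmetic progressions with prime steps. This requires a correlation identity of Tao and Ter\"av\"ainen and, to remove the weights $\prod_jf_j(p)$ from it, their vanishing theorem for correlations \cite{TT}. The auxiliary system is then described by the main ergodic results of \cite{FH18}. These rest on the Host--Kra theory \cite{HK}, the Gowers uniformity of the $W$-tricked von Mangoldt function due to Green, Tao, and Ziegler, a study of progressions on nilmanifolds, and a study of partially strongly stationary systems. Recent articles such as \cite{ADKL,HTX} quote the results of \cite{FH18}, and we know of no other proof of the general theorem.

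Of these results we keep only the Host--Kra theory, which concerns arbitrary systems. Instead of averaging over primes to build a new system, we work in an extension of $X$ on which the maps $n\mapsto\lfloor n/p\rfloor$ act and preserve the measure. There are three main points.

First, we state the entropy decrement argument as a Bessel-type inequality for martingale differences (Lemma~\ref{L:entropy}). It applies to the weights $p\one_{p\mid n}-1$, which gives the usual correlation identity. It applies equally well to the weights $p\one_{p\mid n}\,\phi(n/p)$, where $\phi$ is an eigenfunction with irrational eigenvalue, and this shows at once that $\phi=0$.

Second, the relation $f(pn)\approx f(p)f(n)$ survives conditional expectation on the Host--Kra factor (Lemma~\ref{L:projection}). So property (ii) reduces to showing that a correlation \emph{vanishes} when one of its terms is orthogonal to this factor. For this we may take absolute values, and the weights $\prod_jf_j(p)$ cause no trouble.

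Third, to prove vanishing we need no asymptotic formula for averages over primes. The Cauchy--Schwarz inequality and an upper bound of the right order for the number of cubes in the primes are enough (Proposition~\ref{P:primes}).

\subsection{Further remarks and earlier work}
The entropy decrement argument is due to Tao \cite{Tao}, and its conditional form to Tao and Ter\"av\"ainen \cite{TT}. For the weights $p\one_{p\mid n}-1$, a proof that telescopes one prime at a time and ends with Pinsker's inequality appears in a preprint of Tian \cite[Lemma~3.1]{Ti}. Lemma~\ref{L:entropy} is the same argument for an arbitrary invariant filtration. We have not seen it used to exclude eigenvalues.

Jenvey \cite{J} used dilation maps to study strongly stationary systems. He also dilates an eigenfunction, but then proceeds by repeated use of van der Corput's lemma. Frantzikinakis \cite{Fr04} showed that the characteristic factor of such a system is again strongly stationary and split off a Bernoulli factor. This is the model for Lemma~\ref{L:projection} and for the last step of our proof. Dilations of Furstenberg systems are also used in \cite{TT2,Ti}.

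The conclusion of Proposition~\ref{P:primes} is known from deeper results on the primes (compare \cite{FHK,Le,TT}), and its proof follows the familiar Cauchy--Schwarz scheme of \cite{FHK}. The disjointness argument of Section~\ref{S:applications} is essentially that of \cite{FH18}. It is included so that none of our proofs depends on \cite{FH18} or \cite{FH21}.

\subsection{Notation}
We put $[N]:=\{1,\ldots,N\}$ and $\e(t):=\e^{2\pi it}$. The set of primes is $\P$, and $p$ is always a prime. In averages, $[-N,N]$ is an interval of integers. The notation $A\ll_kB$ means $A\le C_kB$.

\section{Background in ergodic theory and number theory}

\subsection{Averages and measure preserving systems}
For a finite set $A$, we write $\E_{n\in A}$ for the uniform average and, if $A\subset\N$, we write $\lE_{n\in A}$ for the average with weights proportional to $1/n$. The limit of $\lE_{p\in\P\cap[N]}$ as $N\to\infty$ is denoted by $\lE_{p\in\P}$.

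A \emph{system} $(X,\mu,T)$ is an invertible measure preserving transformation of a Lebesgue probability space, not necessarily ergodic. We write $TF:=F\circ T$, and identify functions on a factor with their lifts. An eigenvalue $\e(\alpha)$ is \emph{irrational} if $\alpha$ is. A \emph{nilsystem} is a translation on a compact quotient of a nilpotent Lie group by a discrete subgroup, with the Haar measure. An \emph{infinite-step nilsystem} is an inverse limit of ergodic nilsystems. A \emph{Bernoulli system} is the shift of an independent, identically distributed process.

\subsection{Furstenberg systems}\label{SS:Furst}
Extend $f_1,\ldots,f_\ell$ to $\UU$-valued sequences on $\Z$ in any way. Then $\mathbf f:=(f_1,\ldots,f_\ell)$ is a point of $X:=(\UU^\ell)^\Z$. Let $T$ be the shift on $X$. A \emph{joint Furstenberg system} of $f_1,\ldots,f_\ell$ is a system $(X,\mu,T)$ where
\begin{equation}\label{E:Furst}
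\mu=\lim_{i\to\infty}\lE_{n\in[N_i]}\,\delta_{T^n\mathbf f}
\end{equation}
in the weak-star topology, for some sequence $N_i\to\infty$.

By a \emph{monomial} we mean a function of $x\in X$ that is a product, possibly empty, of coordinates of $x(0)\in\UU^\ell$ and their conjugates. If the $f_j$ are multiplicative and $F$ is a monomial, then $n\mapsto F(T^n\mathbf f)$ is multiplicative on $\N$. By the Stone--Weierstrass theorem, the functions
\begin{equation}\label{E:products}
\prod_{j=0}^kT^jF_j,\qquad k\ge0,\quad F_0,\ldots,F_k\text{ monomials},
\end{equation}
and their shifts span a dense subspace of $C(X)$.

\subsection{The Host--Kra factor}\label{SS:HK}
Let $(X,\mu,T)$ be any system and $F\in L^\infty(\mu)$. Put $\Delta_hF:=F\cdot T^h\overline F$, and $\Delta_\bh:=\Delta_{h_1}\cdots\Delta_{h_s}$ for $\bh\in\Z^s$. We use the same notation for sequences, with $T$ the shift. The Host--Kra seminorms satisfy
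$$
\nnorm F_s^{2^s}=\lim_{N\to\infty}\E_{\bh\in[-N,N]^s}\int\Delta_\bh F\,d\mu
$$
\cite[Theorems~1.2 and~13.1]{HK}. They determine increasing factors $\CZ_0\subset\CZ_1\subset\cdots$ such that $\E(F|\CZ_{s-1})=0$ if and only if $\nnorm F_s=0$; for non-ergodic systems see \cite[Section~2.2]{CFH}. We call $\CZ:=\bigvee_s\CZ_s$ the \emph{Host--Kra factor}, and denote the corresponding system by $Z$. We use the following standard facts.

\begin{itemize}
\item[(Z1)] \emph{Almost every ergodic component of $Z$ is an infinite-step nilsystem.} This is the structure theorem \cite[Theorem~10.1]{HK}, together with \cite[Corollary~3.3]{CFH}.

\item[(Z2)] \emph{If $\E(F|\CZ)=0$, then $\E_{\bh\in[-N,N]^s}|\int\Delta_\bh F\,d\mu|^2\to0$ for every $s$.} Indeed, the limit is $\nnorm{F\otimes\overline F}_s^{2^s}\le\nnorm F_{s+1}^{2^{s+1}}=0$.

\item[(Z3)] \emph{For $r\in\N$, the transformations $T$ and $T^r$ have the same Host--Kra factor. In particular, it contains the $T^r$-invariant sets.} This holds because their seminorms of each order $s\ge2$ are equivalent \cite[Lemma~3.1]{FK}.

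\item[(Z4)] \emph{If $\pi\colon X'\to X$ is a factor map and $\CZ'$ is the Host--Kra factor of $X'$, then $\E(F\circ\pi|\CZ')=\E(F|\CZ)\circ\pi$.} Indeed, composition with $\pi$ preserves the seminorms, and also the dual functions, which span the factors $\CZ_s$ \cite[Proposition~3.2]{CFH}.
\end{itemize}

\subsection{A sieve bound}
For $n\ne0$ let $\rho(n):=\prod_{p\mid n}(1-1/p)^{-1}$. The classical upper bound sieve \cite[Theorem~2.2]{HR} shows that for distinct integers $b_1,\ldots,b_m$ and $N\ge2$,
\begin{equation}\label{E:sieve}
|\{n\in[N]\colon n+b_1,\ldots,n+b_m\in\P\}|\ll_m\frac N{(\log N)^m}\prod_{i<j}\rho(b_i-b_j)^m.
\end{equation}
For every $A>0$ we have $\rho(n)^A\le\prod_{p\mid n}(1+C_A/p)$. Expanding the product gives
\begin{equation}\label{E:rho}
\E_{n\in[N]}\,\rho(n)^A\le\prod_p(1+C_A/p^2)\ll_A1.
\end{equation}

\begin{lemma}\label{L:cubes}
Let $\theta_N:=(\log N)\,\one_{\P\cap[N]}$. For every $k\in\N$,
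$$
\E_{\bh\in[-N,N]^k}\big(\E_{n\in[N]}\,\Delta_\bh\theta_N(n)\big)^2\ll_k1.
$$
\end{lemma}

\begin{proof}
Consider the forms $\epsilon\cdot\bh$ with $0\ne\epsilon\in\{-1,0,1\}^k$. Each takes any given value for a proportion at most $1/N$ of the $\bh$. Hence those $\bh$ at which some form vanishes contribute $O_k((\log N)^{2^{k+1}}/N)$. For the other $\bh$, the $2^k$ shifts in $\Delta_\bh\theta_N$ are distinct. By \eqref{E:sieve}, the square is then $\ll_k\sum_\epsilon\rho(\epsilon\cdot\bh)^A$ for some $A=A(k)$. Now apply \eqref{E:rho}.
\end{proof}

\subsection{Strongly aperiodic multiplicative functions}\label{SS:aperiodic}
This subsection is needed only for Theorem~\ref{T:Sarnak1}. A multiplicative $f\colon\N\to\UU$ is \emph{strongly aperiodic} if for every Dirichlet character $\chi$,
$$
\lim_{N\to\infty}\min_{|t|\le N}\sum_{p\le N}\frac{1-\mathrm{Re}\big(f(p)\chi(p)p^{-it}\big)}p=\infty.
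$$
For such $f$, a theorem of Matom\"aki, Radziwi{\l}{\l}, and Tao \cite[Theorem~1.7]{MRT} gives
\begin{equation}\label{E:MRT}
\lim_{H\to\infty}\limsup_{N\to\infty}\E_{n\in[N]}\big|\E_{h\in[H]}\,f(n+h)\,\e(h\beta)\big|=0\qquad(\beta\in\R).
\end{equation}
By partial summation, the same holds with $\lE_{n\in[N]}$ in place of $\E_{n\in[N]}$.

\section{Correlation identities and ergodic consequences}

\subsection{An entropy inequality}
In this subsection $(X,\mu,T)$ is an arbitrary system.

\begin{lemma}\label{L:entropy}
Let $\CC_0\subset\CC_1\subset\cdots$ be $T$-invariant $\sigma$-algebras. For $n\in\N$, let $w_n$ be a $\CC_n$-measurable function with
$$
\E(w_n|\CC_{n-1})=0\qquad\text{and}\qquad\E_{0\le a<n}\,T^a|w_n|\le1.
$$
If $F_0,\ldots,F_k\colon X\to\UU$ are measurable with respect to a finite partition $\xi$, then
$$
\sum_{n=1}^\infty\frac1n\Big|\int w_n\prod_{j=0}^kT^{nj}F_j\,d\mu\Big|^2\le2(k+1)H(\xi).
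$$
\end{lemma}

\begin{proof}
Put $G_n:=\prod_{j=0}^kT^{nj}F_j$ and $\xi_n:=\bigvee_{0\le i<(k+1)n}T^{-i}\xi$, and let
$$
d_n:=\sum_{A\in\xi_n}\big|\mu(A|\CC_n)-\mu(A|\CC_{n-1})\big|.
$$
For $0\le a<n$, the function $T^aG_n$ is $\xi_n$-measurable and bounded by $1$. The function $T^aw_n$ is $\CC_n$-measurable and orthogonal to $\CC_{n-1}$. Therefore
$$
\Big|\int w_nG_n\,d\mu\Big|=\Big|\int T^aw_n\cdot\big(\E(T^aG_n|\CC_n)-\E(T^aG_n|\CC_{n-1})\big)\,d\mu\Big|\le\int T^a|w_n|\cdot d_n\,d\mu.
$$
Average over $a$. Then apply Pinsker's inequality $(\sum|P_A-Q_A|)^2\le2\sum P_A\log(P_A/Q_A)$ pointwise to the two conditional distributions of $\xi_n$. This gives
\begin{equation}\label{E:Pinsker}
\Big|\int w_nG_n\,d\mu\Big|^2\le\int d_n^2\,d\mu\le2\big(H(\xi_n|\CC_{n-1})-H(\xi_n|\CC_n)\big).
\end{equation}

If $\CC$ is invariant, then by the chain rule $\frac1LH(\bigvee_{0\le i<L}T^{-i}\xi\,|\,\CC)$ is the average of the first $L$ terms of the non-increasing sequence $H(\xi\,|\,\CC\vee\bigvee_{1\le i\le m}T^{-i}\xi)$, $m\ge0$. So it is non-increasing in $L$. Hence the numbers $u_n:=\frac1nH(\xi_n|\CC_{n-1})$ satisfy $0\le u_{n+1}\le\frac1nH(\xi_n|\CC_n)$. By \eqref{E:Pinsker}, the $n$-th term of the series is at most $2(u_n-u_{n+1})$. The sum is thus at most $2u_1\le2(k+1)H(\xi)$.
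\end{proof}

\begin{corollary}\label{C:weights}
Let $\alpha$ be zero or irrational. For each prime $p$, let $w_p\in L^\infty(\mu)$ satisfy
$$
T^pw_p=\e(\alpha)\,w_p\qquad\text{and}\qquad\E_{0\le a<p}\,T^a|w_p|\le1.
$$
If $\alpha=0$, assume also that $\E_{0\le a<p}\,T^aw_p=0$. Then for all $F_0,\ldots,F_k\in L^\infty(\mu)$,
$$
\lE_{p\in\P}\Big|\int w_p\prod_{j=0}^kT^{pj}F_j\,d\mu\Big|=0.
$$
\end{corollary}

\begin{proof}
Let $\Gamma_n:=\frac1{n!}(\Z+\alpha\Z)$, and let $\CC_n$ be generated by the bounded eigenfunctions with eigenvalue in $\e(\Gamma_n)$. Their linear span is a unital algebra closed under conjugation, so it is dense in $L^2(\CC_n)$. We have
$$
w_p=\sum_{b=0}^{p-1}w_{p,b},\qquad w_{p,b}:=\E_{0\le a<p}\,\e\big(-a\tfrac{\alpha+b}p\big)\,T^aw_p,\qquad Tw_{p,b}=\e\big(\tfrac{\alpha+b}p\big)\,w_{p,b}.
$$
Since $p\nmid(p-1)!$, the number $(\alpha+b)/p$ lies in $\Gamma_p\setminus\Gamma_{p-1}$ unless $\alpha=b=0$, in which case $w_{p,b}=0$. Eigenfunctions with distinct eigenvalues are orthogonal. So $w_p$ is $\CC_p$-measurable and $\E(w_p|\CC_{p-1})=0$.

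Put $w_n:=0$ when $n$ is not prime. If the $F_j$ take finitely many values, the claim follows from Lemma~\ref{L:entropy}, the Cauchy--Schwarz inequality, and $\sum_p1/p=\infty$. The general case follows by uniform approximation, since $\|w_p\|_{L^1(\mu)}\le1$.
\end{proof}

\subsection{An extension with dilations}
For the rest of this section, $(X,\mu,T)$ is a joint Furstenberg system of multiplicative functions $f_1,\ldots,f_\ell\colon\N\to\UU$.

\begin{lemma}\label{L:dilations}
The system $(X,\mu,T)$ has an extension $(\Omega,\lambda,T)$ that carries, for each prime $p$, a measurable set $\Omega_p$ and a measurable map $D_p\colon\Omega\to\Omega$ with the following properties.
\begin{enumerate}
\item The sets $T^a\Omega_p$, $0\le a<p$, partition $\Omega$. Thus $\lambda_p:=p\one_{\Omega_p}\lambda$ is a $T^p$-invariant probability measure.
\item We have $D_p\circ T^p=T\circ D_p$, and $D_p$ maps both $\lambda_p$ and $\lambda$ to $\lambda$.
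\item For every monomial $F$ there are $c_p\in\UU$ with $\|F-c_p\,F\circ D_p\|_{L^1(\lambda_p)}\le2/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $\Z$ define $T(n):=n+1$ and $D_p(n):=\lfloor n/p\rfloor$. Let $\CA$ be the smallest closed, unital, conjugation invariant subalgebra of $\ell^\infty(\Z)$ that contains all the $f_j$ and $\one_{p\Z}$, and is stable under composition with $T^{\pm1}$ and all the $D_p$. It is separable, so $\CA=C(\Omega)$ for a compact metrizable space $\Omega$ in which the image of $\Z$ is dense. The maps $T^{\pm1}$ and $D_p$ extend continuously to $\Omega$, and $\one_{p\Z}$ extends to the indicator of a clopen set $\Omega_p$. The partition property and the relation $D_p\circ T^p=T\circ D_p$ hold on $\Z$, hence on $\Omega$.

Pass to a subsequence in \eqref{E:Furst} along which $\lE_{n\in[N_i]}\delta_n$ converges to a measure $\lambda$ on $\Omega$. This measure is $T$-invariant, and $\omega\mapsto(\mathbf f(T^n\omega))_{n\in\Z}$ is a factor map to $(X,\mu,T)$. For $u\in\CA$ we have
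$$
\sum_{n\le N,\ p\mid n}\frac{p\,u(n)}n=\sum_{n\le N}\frac{u(pn)}n+O_{p,u}(1),
$$
and so
\begin{equation}\label{E:substitution}
\int u\,d\lambda_p=\lim_{i\to\infty}\lE_{n\in[N_i]}\,u(pn).
\end{equation}
Since $D_p(pn+a)=n$ for $0\le a<p$, it follows that $D_p\circ T^a$ maps $\lambda_p$ to $\lambda$ for these $a$. Taking $a=0$, and also averaging over $a$, we get (ii).

A monomial $F$ restricts to a multiplicative function on $\N$, so $F(pn)=F(p)F(n)$ unless $p\mid n$. Thus (iii) follows from \eqref{E:substitution}, with $c_p:=F(p)$.
\end{proof}

Corollary~\ref{C:weights}, with $\alpha=0$ and $w_p:=(p\one_{\Omega_p}-1)/2$, shows that for all $F_0,\ldots,F_k\in L^\infty(\lambda)$,
\begin{equation}\label{E:decouple}
\lE_{p\in\P}\Big|\int\prod_{j=0}^kT^{pj}F_j\,d\lambda_p-\int\prod_{j=0}^kT^{pj}F_j\,d\lambda\Big|=0.
\end{equation}

\subsection{Homogeneous functions}
From now on we use multiplicativity only through the following property, which monomials have by Lemma~\ref{L:dilations}.

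\begin{definition}
A function $F\in L^\infty(\lambda)$ is \emph{homogeneous} if there are constants $c_p\in\UU$ such that $\|F-c_p\,F\circ D_p\|_{L^1(\lambda_p)}\to0$ as $p\to\infty$.
\end{definition}

\begin{proposition}\label{P:identity}
If $F_0,\ldots,F_k$ are homogeneous and $\phi\in L^\infty(\lambda)$, then
$$
\Big|\int\phi\,\prod_{j=0}^kT^jF_j\,d\lambda\Big|=\lE_{p\in\P}\Big|\int(\phi\circ D_p)\prod_{j=0}^kT^{pj}F_j\,d\lambda_p\Big|.
$$
\end{proposition}

\begin{proof}
We may assume that no $F_j$ vanishes almost everywhere. Let $c_{j,p}$ be the constants for $F_j$. The measure $\lambda_p$ is $T^p$-invariant, $D_p$ maps it to $\lambda$, and $T^{pj}(F_j\circ D_p)=(T^jF_j)\circ D_p$. So replacing each $F_j$ by $c_{j,p}\,F_j\circ D_p$ gives, as $p\to\infty$,
$$
\int(\phi\circ D_p)\prod_{j=0}^kT^{pj}F_j\,d\lambda_p=\Big(\prod_{j=0}^kc_{j,p}\Big)\int\phi\,\prod_{j=0}^kT^jF_j\,d\lambda+o(1).
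$$
In the same way, $\int|F_j|\,d\lambda_p=|c_{j,p}|\int|F_j|\,d\lambda+o(1)$. Comparing this with \eqref{E:decouple} for the single function $|F_j|$, we get $\lE_{p\in\P}(1-|c_{j,p}|)=0$ for each $j$. Now take absolute values in the last display and average over $p$.
\end{proof}

\begin{lemma}\label{L:projection}
Let $\CZ$ be the Host--Kra factor of $(\Omega,\lambda,T)$. If $F$ is homogeneous, then so are $F':=\E(F|\CZ)$ and $F-F'$.
\end{lemma}

\begin{proof}
The map $D_p$ is a factor map from $(\Omega,\lambda,T^p)$ to $(\Omega,\lambda,T)$. By (Z3) and (Z4), we have $\E(F\circ D_p|\CZ)=F'\circ D_p$ and $\Omega_p\in\CZ$. Hence
$$
p\one_{\Omega_p}(F'-c_p\,F'\circ D_p)=\E\big(p\one_{\Omega_p}(F-c_p\,F\circ D_p)\,\big|\,\CZ\big).
$$
Conditional expectation is a contraction of $L^1(\lambda)$. So $F'$ is homogeneous with the same constants as $F$, and therefore so is $F-F'$.
\end{proof}

\section{The structure of Furstenberg systems of multiplicative functions}

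\subsection{Correlations along the primes}

\begin{proposition}\label{P:primes}
Let $(X,\mu,T)$ be any system, let $F_0,\ldots,F_k\in L^\infty(\mu)$, and suppose that $\E(F_i|\CZ)=0$ for some $i$. Then
$$
\lE_{p\in\P}\Big|\int\prod_{j=0}^kT^{pj}F_j\,d\mu\Big|=0.
$$
\end{proposition}

\begin{proof}
We may assume that $k\ge1$ and that all the functions are bounded by $1$. By partial summation and $\sum_{p\le N}1/p\sim\log\log N$, it suffices to show that
$$
A_N:=\E_{n\in[N]}\,\theta_N(n)\Big|\int\prod_{j=0}^kT^{nj}F_j\,d\mu\Big|\longrightarrow0.
$$
Write $F:=F_i$, call the other functions $G_1,\ldots,G_k$, and compose with $T^{-in}$. We get
\begin{equation}\label{E:AN}
A_N=\E_{n\in[N]}\,b(n)\int F\,\prod_{j=1}^kT^{a_jn}G_j\,d\mu,
\end{equation}
where $|b|=\theta_N$ on $\Z$ and the integers $a_j$ satisfy $1\le|a_j|\le k$.

Compose with $T^{-a_kn}$, and remove $G_k$ by the Cauchy--Schwarz inequality in $L^2(\mu)$. Expanding the square and composing with $T^{a_kn}$ gives
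$$
|A_N|^2\le\frac1N\sum_{|h|\le N}\Big|\E_{n\in[N]}\,\Delta_hb(n)\int\Delta_{-a_kh}F\,\prod_{j=1}^{k-1}T^{a_jn}\Delta_{(a_j-a_k)h}G_j\,d\mu\Big|.
$$
Each inner average has the form \eqref{E:AN} with $k-1$ in place of $k$, with a weight supported on $[N]$ and functions bounded by $1$. After $k$ such steps, H\"older's inequality yields
$$
|A_N|^{2^k}\ll_k\E_{\bh\in[-N,N]^k}\Big(\E_{n\in[N]}\,\Delta_\bh\theta_N(n)\Big)\Big|\int\Delta_{(-a_1h_1,\ldots,-a_kh_k)}F\,d\mu\Big|.
$$
The map $\bh\mapsto(-a_jh_j)_j$ is an injection of $[-N,N]^k$ into $[-kN,kN]^k$. So the Cauchy--Schwarz inequality and Lemma~\ref{L:cubes} give
$$
|A_N|^{2^{k+1}}\ll_k\E_{\bh\in[-kN,kN]^k}\Big|\int\Delta_\bh F\,d\mu\Big|^2,
$$
which tends to $0$ by (Z2).
\end{proof}

\subsection{Proof of Theorem~\ref{T:structure}}
Let $(\Omega,\lambda,T)$ be the extension given by Lemma~\ref{L:dilations}.

\medskip\noindent\emph{Step 1: $(X,\mu,T)$ has no irrational eigenvalue.}
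Suppose that $\phi\in L^2(\mu)$ satisfies $T\phi=\e(\alpha)\phi$ with $\alpha$ irrational. Dividing by the invariant function $1+|\phi|$, we may assume that $|\phi|\le1$. On $\Omega$ put
$$
w_p:=p\one_{\Omega_p}\cdot(\phi\circ D_p).
$$
By Lemma~\ref{L:dilations}, we have $T^pw_p=\e(\alpha)w_p$ and $\E_{0\le a<p}T^a|w_p|\le1$. For monomials $F_0,\ldots,F_k$, Proposition~\ref{P:identity} and Corollary~\ref{C:weights} give
$$
\Big|\int\phi\,\prod_{j=0}^kT^jF_j\,d\mu\Big|=\lE_{p\in\P}\Big|\int w_p\prod_{j=0}^kT^{pj}F_j\,d\lambda\Big|=0.
$$
As $\phi$ is an eigenfunction, its integral against any shift of a function \eqref{E:products} vanishes too. Hence $\phi=0$.

\medskip\noindent\emph{Step 2: for all monomials $F_0,\ldots,F_k$,}
\begin{equation}\label{E:independence}
\int\prod_{j=0}^kT^jF_j\,d\mu=\int\prod_{j=0}^kT^j\,\E(F_j|\CZ)\,d\mu.
\end{equation}
By (Z4), it suffices to prove this on $\Omega$, with $\CZ$ the Host--Kra factor of $\Omega$. Split each $F_j$ into $\E(F_j|\CZ)$ and $F_j-\E(F_j|\CZ)$. The difference of the two sides is then a sum of integrals $\int\prod_jT^jG_j\,d\lambda$ in which some $G_j$ is orthogonal to $\CZ$. All the $G_j$ are homogeneous by Lemma~\ref{L:projection}. Using in turn Proposition~\ref{P:identity} with $\phi=1$, identity \eqref{E:decouple}, and Proposition~\ref{P:primes}, we get
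$$
\Big|\int\prod_{j=0}^kT^jG_j\,d\lambda\Big|=\lE_{p\in\P}\Big|\int\prod_{j=0}^kT^{pj}G_j\,d\lambda_p\Big|=\lE_{p\in\P}\Big|\int\prod_{j=0}^kT^{pj}G_j\,d\lambda\Big|=0.
$$

\medskip\noindent\emph{Step 3: the extension.}
Let $Z$ be the Host--Kra factor of $X$. For $z\in Z$, let $\kappa_z$ be the conditional distribution of $x(0)\in\UU^\ell$ given $z$. As for any probability kernel with values in a Borel space, there is a measurable map $\Psi\colon Z\times[0,1]\to\UU^\ell$ such that $\Psi(z,\cdot)$ sends Lebesgue measure to $\kappa_z$ \cite[Lemma~3.22]{Ka}. Define
$$
\pi\colon Z\times B\to X,\qquad\pi\big(z,(t_n)_{n\in\Z}\big):=\big(\Psi(T^nz,t_n)\big)_{n\in\Z}.
$$
This map intertwines the transformations, so the image $\mu'$ of the product measure is $T$-invariant. Integrating first over the independent variables $t_0,\ldots,t_k$, we see that the $\mu'$-integral of a function \eqref{E:products} is the right side of \eqref{E:independence}. By Step~2, $\mu'=\mu$. Thus $X$ is a factor of $Z\times B$.

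Since $B$ is weakly mixing, $Z\times B$ has the same eigenvalues as $Z$. As $Z$ is a factor of $X$, Step~1 gives (i). Weak mixing also shows that the ergodic components of $Z\times B$ are the products of the ergodic components of $Z$ with $B$. So (Z1) gives (ii). \qed

\begin{remark}
Step~1 uses neither the Host--Kra theory nor the sieve. It shows that spectral measures on $X$ have no irrational atoms. It therefore gives an elementary proof that $\e(n\alpha)\prod_jf_j(n+h_j)$ has logarithmic mean zero for irrational $\alpha$, which is \cite[Corollary~1.4]{FH21}.
\end{remark}

\section{Proof of Theorems~\ref{T:Sarnak1} and~\ref{T:Sarnak2}}\label{S:applications}

\subsection{A disjointness result}
We use three classical facts.
\begin{itemize}
\item[(a)] Bernoulli systems are disjoint from zero entropy systems \cite{Fu67,Gl}.
\item[(b)] For an ergodic nilsystem there is $r\in\N$ such that $T^r$ preserves each of the finitely many connected components, and acts on each as a totally ergodic nilsystem \cite[Chapter~11]{HK18}.
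\item[(c)] An ergodic nilsystem is disjoint from every ergodic system with which it shares no eigenvalue other than $1$.
\end{itemize}
To recall why (c) holds, note that the product system is ergodic, and is obtained from the second system by finitely many compact group extensions. By a theorem of Furstenberg, an ergodic group extension has only one invariant measure above the measure of the base \cite[Chapter~3]{Gl}.

Let $\CK$ be the factor generated by the $T^r$-invariant sets, $r\in\N$. A bounded function $F$ is orthogonal to $\CK$ exactly when $\E_{n\in[N]}T^{rn}F\to0$ for every $r$, in $L^2$ or, equivalently, almost everywhere. So this property is preserved by lifting to an extension, by conditional expectation on a factor, and by passing to almost every ergodic component.

\begin{proposition}\label{P:disjoint}
Let $(X,\mu,T)$ be as in Theorem~\ref{T:structure}. Let $(Y,\nu,R)$ have zero entropy and at most countably many ergodic components, and let $\sigma$ be a joining of the two systems. If $F\in L^\infty(\mu)$ is orthogonal to $\CK$, then $\int F\otimes G\,d\sigma=0$ for all $G\in L^\infty(\nu)$.
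\end{proposition}

\begin{proof}
Lift $\sigma$ to a joining of $Z\times B$ and $Y$. Its marginal on $Z\times Y$ has zero entropy, so by (a) it is independent of $B$. Integrating over $B$, we reduce to the case where $\sigma$ joins $Z$ and $Y$, and $F$ is a function on $Z$ orthogonal to $\CK$.

The ergodic components of $Y$ have only countably many irrational eigenvalues in total. Let $\e(\alpha)$ be one of them. It is not an eigenvalue of $Z$, so $\E_{n\in[N]}\e(-n\alpha)T^n\one_A\to0$ almost everywhere, for every $A$ in a countable generating algebra of $Z$. Hence almost no ergodic component of $Z$ has the eigenvalue $\e(\alpha)$. Passing to the ergodic components of $\sigma$, we may therefore assume that $Y$ is ergodic, that $Z$ is an infinite-step nilsystem, and that they share no irrational eigenvalue. Approximating $F$ by conditional expectations, we may further assume that $Z$ is an ergodic nilsystem.

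Take $r$ and the components $Z^{(i)}$ as in (b), and let $Y^{(j)}$ be the finitely many ergodic components of $R^r$. An eigenvalue of $T^r$ on $Z^{(i)}$ is the $r$-th power of an eigenvalue of $T$, so it is itself an eigenvalue of $T$. The same holds for $R^r$ on $Y^{(j)}$. A common eigenvalue of $Z^{(i)}$ and $Y^{(j)}$ is thus a root of unity, and equals $1$ by total ergodicity. By (c), the restriction of $\sigma$ to $Z^{(i)}\times Y^{(j)}$ is a multiple of the product measure. Since $F$ has integral zero on each $Z^{(i)}$, the claim follows.
\end{proof}

\subsection{Proof of Theorem~\ref{T:Sarnak1}}
If the theorem fails, there are $N_i\to\infty$ and $y_i\in Y$ such that $\lE_{n\in[N_i]}\,g(R^ny_i)f(n)$ tends to some $c\ne0$. Let $\sigma$ be a limit point of $\lE_{n\in[N_i]}\,\delta_{(T^nf,R^ny_i)}$. It joins a Furstenberg system $(X,\mu,T)$ of $f$ with a system $(Y,\nu,R)$. The latter has at most countably many ergodic components, and has zero entropy by the variational principle.

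Let $F(x):=x(0)$. By \eqref{E:MRT}, we have $\E_{h\in[H]}\,\e(h\beta)T^hF\to0$ in $L^1(\mu)$ for every $\beta$. So $F$ is orthogonal to $\CK$. Proposition~\ref{P:disjoint} gives $c=\int F\otimes g\,d\sigma=0$, a contradiction. \qed

\subsection{Proof of Theorem~\ref{T:Sarnak2}}
In the same way, every limit point of the averages has the form $\int F\otimes g\,d\sigma$, where $\sigma$ joins a joint Furstenberg system of $f_1,\ldots,f_\ell$ with $(Y,\nu,R)$, and $F(x):=\prod_jx_j(h_j)$. By Proposition~\ref{P:disjoint}, we may replace $F$ by $\E(F|\CK)$.

The ergodic components of $\nu$ are totally ergodic, so every $R^r$-invariant function is $R$-invariant. Hence $g$ is orthogonal to the factor $\CK$ of $Y$, and therefore to that of $(X\times Y,\sigma,T\times R)$. Since $\E(F|\CK)$ is measurable with respect to the latter factor, the integral vanishes. \qed

\end{document}
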